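# Separating Smooth and Rough Functional Variation without Analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functional observation often combines a smooth component with a rough, serially correlated one. Descary and Panaretos showed that the two covariances can be told apart when the rough one is banded and the smooth one is analytic, and estimated them when the smooth one also has finite rank. We determine what can be separated under finite smoothness and arbitrary rank. Suppose that the smooth paths have $\beta$ Sobolev derivatives and that the rough covariance is smooth on either side of the diagonal. Then the jumps of its derivatives of order at most $2\beta$ across the diagonal are identified, and nothing else is. It follows that a Gauss–Markov component of order $p$, with unknown time-varying coefficients, is identifiable up to its endpoint values exactly when $\beta\ge 2p-1/2$. Two derivatives therefore suffice against noise of Ornstein–Uhlenbeck type. Above the threshold we find the minimax rates for both covariances and for the recovery of individual curves, jointly in the sample size, the grid size and the level of measurement error. The estimators are explicit, and the bounds match without logarithmic factors.

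## 1. Introduction

Functional principal component analysis usually starts from discrete measurements on $n$ independent copies of a random function $X$,

$$X_{ij}=X_i(t_j)+\tau\xi_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,K, \tag{1.1}$$

where the $\xi_{ij}$ are independent standardised errors. One then smooths either the curves (Ramsay and Silverman [16]) or the off-diagonal part of their empirical covariance (Yao et al. [19]). Both methods presume that whatever is not smooth is uncorrelated. Longitudinal data analysis has long used a richer description, $X=Y+W$, in which $Y$ is a smooth subject effect and $W$ is rough and serially correlated (Diggle [7]). There the two components are modelled parametrically. Without such models, smooth variation and correlated noise are easily confounded (Opsomer et al. [15]).

Descary and Panaretos [6] found nonparametric conditions under which the two can be separated. They take the covariance of $W$ to be banded, and that of $Y$ to have finite rank and analytic eigenfunctions, and they recover both by matrix completion. They also show that, against general banded noise, no finite number of derivatives can replace analyticity. This leaves out the curves for which smoothing methods are designed, which have a few derivatives and arbitrary rank. It also leaves out the standard model of serial correlation, since the Ornstein–Uhlenbeck covariance is not banded.

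Much is now known about estimating a *single* covariance. Yan and Yao [18] give a minimax theory under uncorrelated errors. Mohammadi and Panaretos [12] and Berger and Holzmann [2] allow a singularity on the diagonal. Mohammadi et al. [13] recover the time-varying coefficients of a linear diffusion from noisy measurements when no smooth component is present. We know of no identifiability threshold or optimal rate for separating such a process from an arbitrary smooth one.

This paper supplies both. With no assumption on the covariance of $Y$ beyond $\mathbb E\|Y\|_{H^\beta}^2<\infty$, we:

1. Characterise which features of a piecewise smooth rough covariance are identified, and deduce that Markov noise of order $p$ can be separated if and only if $\beta\ge 2p-1/2$.

2. Show that above this threshold the minimax rate of separation is
$$\varepsilon=h_*^{\,2\beta-4p+1},\qquad h_*=\max\Big\{n^{-\frac1{4\beta-4p+1}},\ \Big(\frac{\tau^4}{nK^2}\Big)^{\frac1{4\beta+1}},\ \frac1K\Big\}. \tag{1.2}$$
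It governs the rough covariance, the recovery of individual curves and, apart from an interpolation term $K^{-\beta}$, the smooth covariance.

Several ingredients have precedents. Filters that annihilate polynomials are a classical way to read off the singularity of a covariance (Istas and Lang [9]), and Anderes [1] used them to reach the second singular term of a Matérn covariance. Recovering a differential equation from the derivatives of a kernel on the diagonal is an idea from realisation theory (Silverman [17]). The description of Gaussian bridges by self-adjoint operators appears in Krener et al. [10].

Section 2 sets up the problem, and Section 3 treats identifiability. The covariance estimators are constructed in Section 4 and the predictors in Section 5. Section 6 states the matching upper and lower bounds. All proofs are in Section 7.

## 2. Problem Statement

Let $X=Y+W$ on $[0,1]$, with $Y$ and $W$ centred and uncorrelated. The covariance kernels satisfy $\rho=\ell+b$, and we write $\mathscr L,\mathscr B$ for the operators with kernels $\ell,b$. Fix $\beta>1/2$. We assume that $\ell$ belongs to

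$$\mathcal S_\beta=\{\text{covariance kernels of centred }Y\text{ with }\mathbb E\|Y\|^2_{H^\beta}<\infty\},$$

where $H^\beta$ is the $L^2$-Sobolev space on $[0,1]$.

Call $b$ *piecewise smooth* if it agrees on $\{s\le t\}$ with some $b_+\in C^\infty([0,1]^2)$. Put

$$b_-(s,t)=b_+(t,s),\qquad \Gamma=b_+-b_-,\qquad G_{kl}(t)=\partial_s^k\partial_t^l\Gamma(s,t)\big|_{s=t}.$$

Then

$$b=b_-+\mathbf 1\{s<t\}\,\Gamma, \tag{2.1}$$

and $G_{kl}$ is the jump of $\partial_s^k\partial_t^lb$ across the diagonal. We call $k+l$ its *order*.

We say that $b$ has *state dimension* $p$ if one can take $b_+(s,t)=\sum_{i=1}^pu_i(s)v_i(t)$, where the $2p$ smooth functions $z=(u_1,\dots,u_p,v_1,\dots,v_p)^\top$ have a nowhere vanishing Wronskian. Every stationary process with a nonzero rational spectral density has this form for some $p$.

Our main example is nonstationary. Let $q_0,\dots,q_p\in C^\infty[0,1]$ and

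$$Q=\sum_{j=0}^p(-1)^j\partial^jq_j\partial^j,\qquad Q(u,u)=\sum_{j=0}^p\int_0^1q_j\,(u^{(j)})^2. \tag{2.2}$$

Suppose that $Q(u,u)\ge c\|u^{(p)}\|_{L^2}^2$ on $H_0^p$ for some $c>0$. Here $H_0^p$ consists of the $u\in H^p$ whose derivatives of order $0,\dots,p-1$ vanish at both endpoints. We call the Green function $b$ of $Q$ on $H^p_0$ a *Markov covariance of order $p$*. Thus $\mathscr B=Q^{-1}$.

To see where these covariances come from, take a Gaussian solution of

$$AZ:=Z^{(p)}+a_{p-1}(t)Z^{(p-1)}+\dots+a_0(t)Z=\sigma(t)\times\text{white noise},$$

with smooth coefficients, $\sigma>0$, and an initial state independent of the noise. Subtract from $Z$ its conditional mean given the states at $0$ and $1$. The remainder is independent of those states and has a Markov covariance, with $Q=A^*\sigma^{-2}A$. The subtracted term is smooth and has rank at most $2p$. It cannot be distinguished from a part of $Y$, so we count it in $Y$. Pinning $W$ at the endpoints is therefore a normalisation. For the Ornstein–Uhlenbeck process, $Q=\sigma^{-2}(\kappa^2-\partial^2)$ retains both the volatility $\sigma$ and the range $1/\kappa$.

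We use the following standard facts about Green functions (Naimark [14]). A Markov covariance of order $p$ has state dimension $p$, and $z$ is a fundamental system of $Q$. The function $b(s,\cdot)$ is $C^{2p-2}$, and its next derivative jumps by $(-1)^p/q_p(s)$ at $s$. Since $G_{kl}'=G_{k+1,l}+G_{k,l+1}$, it follows that

$$G_{kl}=0\quad(k+l\le 2p-2),\qquad G_{k,2p-1-k}=(-1)^{p+k}/q_p. \tag{2.3}$$

The statistical problem is to estimate $\mathscr L$ and $\mathscr B$, and to recover the smooth part of a curve, from the data (1.1). As in [6], the grid has one point $t_j$ in each interval $((j-1)/K,j/K)$.

## 3. Well-Posedness: What Finite Smoothness Identifies

### 3.1 The Identified Part of the Rough Covariance

Bars denote the ingredients of a second decomposition. Our first result makes no Markov assumption.

**Theorem 1 (Identified Jumps).** *Let $b$ and $\bar b$ be piecewise smooth covariances. There exist $\ell,\bar\ell\in\mathcal S_\beta$ with $\ell+b=\bar\ell+\bar b$ if and only if*

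$$G_{kl}=\bar G_{kl}\qquad\text{whenever }k+l\le2\beta.$$

A family of piecewise smooth covariances can thus be separated from $\mathcal S_\beta$ precisely when its members are distinguished by their jumps of order at most $2\beta$. The banded family fails this test for every $\beta$, because adding a smooth bump changes no jump.

### 3.2 The Threshold for Markov Noise

For a Markov covariance, finitely many jumps determine the whole kernel.

**Theorem 2 (Sharp Identifiability).** *Let $\ell,\bar\ell\in\mathcal S_\beta$.*

*(a) Let $b,\bar b$ have state dimensions $p\ge\bar p$, and let $\beta\ge2p-1/2$. If $\ell+b=\bar\ell+\bar b$, then $p=\bar p$ and $(b-\bar b)(s,t)=z(s)^\top Sz(t)$ for a symmetric matrix $S$. If both are Markov covariances, then $b=\bar b$ and $\ell=\bar\ell$.*

*(b) If $\beta<2p-1/2$, then every sum $\ell+b$ with $b$ Markov of order $p$ has a second decomposition of the same kind.*

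If $W$ is Gaussian, Markov and independent of $Y$, part (a) identifies the entire law of $Y$. One divides the characteristic functional of $X$ by that of $W$, which has no zeros.

One additional degree of smoothness per order allows us to drop uncorrelatedness.

**Proposition 1 (Dependent Components).** *Let $W$ be Gaussian with a Markov covariance of order $p$, and allow $Y$ to depend arbitrarily on $W$. Then the covariance of $Y+W$ determines $b$ if and only if $\beta\ge3p-1/2$.*

The threshold also has a counterpart for random fields, including the Whittle–Matérn fields of integer order of Lindgren et al. [11].

**Proposition 2 (Random Fields).** *On a closed Riemannian manifold of dimension $d<2p$, let $\mathscr B$ range over the inverses of positive definite elliptic differential operators of order $2p$ with smooth coefficients. Let $\ell$ range over the corresponding class $\mathcal S_\beta$. Then $\mathscr L+\mathscr B$ determines both summands if and only if $\beta\ge2p-d/2$.*

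## 4. Estimation by Crossed Extrapolation

We first estimate the jumps and then convert them into the coefficients of $Q$. For the conversion, give $q_p$ weight $0$, and give $G_{kl}$ weight $k+l-2p+1$ when $k+l\ge 2p-1$. The weight of a monomial is the sum of the weights of its factors.

**Proposition 3.** *For each $j<p$ there is a polynomial $\Phi_j$, depending only on $p$ and $j$, such that every Markov covariance of order $p$ satisfies*

$$q_j=\Phi_j\big(q_p,\ (G_{kl})_{2p-1\le k+l\le4p-1}\big).$$

*Every monomial of $\Phi_j$ has weight $2(p-j)$.*

For $p=1$ the conversion is $q_1=-1/G_{01}$ and $q_0=q_1^2G_{12}$.

Set $D=\lfloor2\beta\rfloor+1$. Partition $[0,1]$ into *cells* of equal length $h\ge32D/K$. Cut each cell into $8D$ equal pieces and keep the odd-numbered ones, which we call *bins*. Each bin contains at least $Kh/(16D)$ grid points. Group the $4D$ bins of a cell, from left to right, into four *blocks* of $D$ bins.

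For a function or data vector $u$, let $\pi_au$ be the polynomial of degree less than $D$ that has the same grid averages as $u$ over the bins of block $a$. We regard $\pi_au$ as a function on the whole cell, and define

$$U=\pi_2-\pi_4,\qquad V=\pi_3-\pi_1.$$

So $U$ compares block 2 with an extrapolation from the right, and $V$ compares block 3 with an extrapolation from the left. Of the four pairs of blocks that occur in $U\otimes V$, only $(2,3)$ lies in $\{s<t\}$. By (2.1),

$$(U\otimes V)\rho=(\pi_2\otimes\pi_3)\Gamma+(U\otimes V)(\ell+b_-). \tag{4.1}$$

The first term approximates $\Gamma$. The second is small because $U$ and $V$ annihilate polynomials. Measurement error causes no bias, since $U$ and $V$ use disjoint sets of points.

**Definition 1 (Estimator of $\mathscr B$).** On each cell, let

$$\hat G_{kl}(t)=\frac1n\sum_{i=1}^n(U\mathbf X_i)^{(k)}(t)\,(V\mathbf X_i)^{(l)}(t),\qquad \mathbf X_i=(X_{i1},\dots,X_{iK})^\top.$$

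Put $\hat q_p=(-1)^p/\hat G_{0,2p-1}$ and $\hat q_j=\Phi_j(\hat q_p,\hat G)$. Let $\hat b$ be the Green function on $H_0^p$ of the form $\hat Q$ with these coefficients. If this form is undefined or not coercive, use $(-\partial^2)^p$ instead.

**Definition 2 (Estimator of $\mathscr L$).** Let $\rho_n(t_j,t_k)=n^{-1}\sum_iX_{ij}X_{ik}$. Using the shortest admissible cells, of length $h_0\asymp1/K$, form $(\pi_1\otimes\pi_3)(\rho_n-\hat b)$ on every pair of cells. Let $\hat{\mathscr L}$ be the nonnegative definite operator closest to this kernel in Hilbert–Schmidt norm.

Neither definition involves a rank or a nonconvex optimisation.

## 5. Separation of the Curves

Let $\mathbf X$ be the vector of measurements on a new curve, and let $\mathbf Y=(Y(t_j))_j$. A superscript $K$ denotes restriction to the grid. Put

$$\Omega=B^K+\tau^2I,\qquad \Sigma=L^K+\Omega,$$

where $B^K=(b(t_j,t_k))$ and $L^K=(\ell(t_j,t_k))$. The best linear predictor of $\mathbf Y$ is $\Pi\mathbf X$, with $\Pi=I-\Omega\Sigma^{-1}$. When $\tau=0$, the residual is the best linear predictor of the rough part. For any other matrix $\tilde\Pi$, the excess mean squared error per grid point is

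$$\mathcal E(\tilde\Pi)^2=K^{-1}\|(\tilde\Pi-\Pi)\Sigma^{1/2}\|_F^2.$$

Since $K$ may be far larger than $n$, we cannot invert the empirical covariance. We use it on a small space of polynomials and use the fitted noise model elsewhere.

**Definition 3 (Predictor).** Compute $\hat\Omega=\hat B^K+\tau^2I$ from one half of the sample, and the empirical covariance $\Sigma_n$ from the other half. Let $P$ be the projection onto the grid values of polynomials of degree less than $r=\lceil n^{1/(2\beta-2p+1)}\rceil$ that is orthogonal for the inner product $x^\top\hat\Omega^{-1}y$. Set

$$\hat\Sigma=P\Sigma_nP^\top+(I-P)\hat\Omega(I-P)^\top,\qquad \hat\Pi=I-\hat\Omega\hat\Sigma^{\dagger},$$

where $\dagger$ denotes the generalised inverse.

## 6. Asymptotic Theory

Fix $p\ge1$, $\beta>2p-1/2$ and $M\ge1$, and let $\tau\in[0,1]$. Let $\mathcal P$ be the class of models in which $Y$, $W$ and the standard normal errors $\xi_{ij}$ are independent and Gaussian, $b$ is Markov of order $p$, and

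$$\mathbb E\|Y\|^2_{H^\beta}\le M,\qquad \max_j\|q_j\|_{C^D}\le M,\qquad Q(u,u)\ge M^{-1}\|u^{(p)}\|_{L^2}^2\ \text{ on }H_0^p.$$

Let $h_*$ and $\varepsilon$ be as in (1.2). In Definition 1, take $1/h$ to be an integer with $32Dh_*\le h\le64Dh_*$. We write $\preceq$ for the nonnegative definite order.

**Theorem 3 (Upper Bounds).** *Let $n,K\to\infty$ in any manner. The following hold uniformly over $\mathcal P$, over $\tau\in[0,1]$ and over all grids.*

*(a) $(1-e)\,b\preceq\hat b\preceq(1+e)\,b$ with $e=O_{\mathbb P}(\varepsilon)$. In particular, $\|\hat b-b\|_\infty=O_{\mathbb P}(\varepsilon)$.*

*(b) $\|\hat{\mathscr L}-\mathscr L\|_{\rm HS}=O_{\mathbb P}(\varepsilon+K^{-\beta})$.*

*(c) $\mathcal E(\hat\Pi)=O_{\mathbb P}(\varepsilon)$.*

This yields separate principal component analyses of the two components. By the usual perturbation bounds, an eigenfunction with a fixed simple eigenvalue inherits the rate of its operator. By (a) and the min–max principle, all eigenvalues of $\mathscr B$ are estimated simultaneously with *relative* error $O_{\mathbb P}(\varepsilon)$.

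**Theorem 4 (Lower Bounds).** *Let $t_j=(j-1/2)/K$. There is $c>0$ such that, for all $n$, all sufficiently large $K$, all $\tau\in[0,1]$ and all estimators $\tilde{\mathscr B},\tilde{\mathscr L},\tilde\Pi$, each of the events*

$$\|\tilde{\mathscr B}-\mathscr B\|_{\rm HS}\ge c\varepsilon,\qquad \|\tilde{\mathscr L}-\mathscr L\|_{\rm HS}\ge c(\varepsilon+K^{-\beta}),\qquad \mathcal E(\tilde\Pi)\ge c\varepsilon$$

*has probability at least $1/4$ under some model in $\mathcal P$.*

In the classical setting of two derivatives, first-order noise and fixed $\tau>0$, there are three regimes.

| Grid size | $K\lesssim n^{1/7}$ | $n^{1/7}\lesssim K\lesssim n^{2/5}$ | $K\gtrsim n^{2/5}$ |
|---|---|---|---|
| Minimax rate | $K^{-1}$ | $(nK^2)^{-1/9}$ | $n^{-1/5}$ |

For dense grids, the exponent of $n$ tends to $-1/2$ as $\beta\to\infty$, and to $0$ at the identifiability threshold.

## 7. Proofs of Formal Statements

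We write $\gamma=2\beta-4p+1$. Implied constants may depend on the kernels in the proofs for Section 3, and depend only on $(p,\beta,M)$ in the proofs for Section 6. Section 3 involves no grid, so there we replace bin averages by values at bin midpoints and let $h\to0$.

For a kernel $f$, define $T_{kl}f(t)=\partial_s^k\partial_t^l[(U\otimes V)f](s,t)|_{s=t}$ on each cell. A *contrast* on a cell is a linear combination of its bin averages, with bounded coefficients, that annihilates polynomials of degree less than $D$.

**Lemma 1.** *Let $k+l<D$.*

*(i) If $b$ is piecewise smooth, then $\|T_{kl}b-G_{kl}\|_\infty\lesssim h^{D-k-l}$.*

*(ii) For a cell $I$, let $m_I=\mathbb E\inf_{\deg g<D}\|Y-g\|^2_{L^\infty(I)}$. Contrasts of $Y$ on $I$ have variance $\lesssim m_I$, and $|T_{kl}\ell|\lesssim h^{-k-l}m_I$ on $I$. Moreover $\sum_Im_I\lesssim h^{2\beta-1}\mathbb E\|Y\|_{H^\beta}^2$, and for fixed $Y$ this sum is $o(h^{2\beta-1})$.*

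*(iii) If $b$ is Markov of order $p$ and $D\ge 2p$, two contrasts of $W$ have covariance $O(h^{2p-1})$ on the same cell and $O(h^D)$ on different cells.*

*The constants are uniform over $\mathcal P$.*

*Proof.* Rescale a cell to $[0,1]$. The matrix that defines $\pi_a$ has entries bounded by one. Its determinant is an average of Vandermonde determinants with ordered nodes at least $1/(8D)$ apart, so its inverse is bounded. Hence

$$\|(\pi_au)^{(k)}\|_{L^\infty(I)}\lesssim h^{-k}\|u\|_{L^\infty(I)}, \tag{7.1}$$

and the coefficients of $Uu$ and $Vu$ in the rescaled variable are contrasts.

For (i), apply (4.1) with $\ell=0$. On $I\times I$, expand $\Gamma$ and $b_-$ in Taylor polynomials of total degree less than $D$. These are reproduced by $\pi_2\otimes\pi_3$ and annihilated by $U\otimes V$. The remainders are $O(h^D)$, and their derivatives of order $k+l$ are $O(h^{D-k-l})$. Now use (7.1).

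The first two claims in (ii) follow from (7.1) and the annihilation of polynomials. The Bramble–Hilbert lemma (Dupont and Scott [8]), Sobolev embedding and rescaling give

$$\inf_{\deg g<D}\|u-g\|^2_{L^\infty(I)}\lesssim h^{2\beta-1}|u|^2_{H^\beta(I)},$$

where $|\cdot|$ is the top-order seminorm. The squared seminorms sum to at most $\|u\|^2_{H^\beta}$. For smooth $u$, the left sides sum to $O(h^{2D-1})=o(h^{2\beta-1})$. Density and dominated convergence give the last claim.

For (iii), on a product of distinct cells $b$ equals $b_+$ or $b_-$, and Taylor expansion gives $O(h^D)$. On one cell use (2.1), noting that $\Gamma=O(|t-s|^{2p-1})$ by (2.3).

Finally, $b_\pm$ are bilinear forms in the fundamental system of $Q$ normalised at $0$. Over $\mathcal P$, this system is bounded in $C^D$ and uniformly linearly independent on each half of $[0,1]$. Coercivity bounds $b$ on $[0,\frac12]\times[\frac12,1]$, and hence bounds the coefficients of the forms. So $b_\pm$ are uniformly bounded in $C^D$. ∎

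We also need the eigenpairs $(\mu_m,\psi_m)$ of $Q$, with $\|\psi_m\|_{L^2}=1$. They satisfy

$$\mu_m\asymp m^{2p},\qquad \|\psi_m\|_{H^\beta}\lesssim m^\beta. \tag{7.2}$$

The first relation follows from the min–max principle. For the second, the equation $Q\psi_m=\mu_m\psi_m$ gives $\|\psi_m\|_{H^{2pa}}\lesssim\mu_m^a$ for every integer $a\ge0$, and one interpolates.

### Proofs of Results in Section 3

*Proof of Theorem 1.* Suppose that $b-\bar b=\bar\ell-\ell$ and $k+l\le2\beta$. Apply $T_{kl}$ to both sides. Lemma 1(i) and (ii) give

$$\|G_{kl}-\bar G_{kl}\|_{L^1}\le O(h^{D-k-l})+o(h^{2\beta-k-l})\to0.$$

Conversely, suppose that the jumps agree up to order $\lfloor2\beta\rfloor=D-1$. By Taylor's formula in $t$, we have $\Gamma-\bar\Gamma=(t-s)^DF_1$ with $F_1$ smooth. Therefore

$$b-\bar b=F_0(s,t)+(t-s)_+^D\,F_1(s,t),\qquad F_0=b_--\bar b_-.$$

Extend $F_0$ and $F_1$ to smooth functions of period 4 in each variable. Extend $x_+^D$ from $[-1,1]$ to a function of period 4 that is smooth away from $4\mathbb Z$. Its Fourier coefficients are $O((1+|m|)^{-D-1})$, while those of $F_0$ and $F_1$ decay faster than any power.

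The $m$th exponential has $H^\beta$ norm $O((1+|m|)^\beta)$, and $\sum_m(1+|m|)^{2\beta-D-1}<\infty$. Multiplying the series and taking real parts therefore gives

$$b-\bar b=\sum_jf_j\otimes g_j,\qquad \sum_j\|f_j\|_{H^\beta}\|g_j\|_{H^\beta}<\infty.$$

Rescale so that $f_j$ and $g_j$ have equal norms, and set

$$\bar\ell=\tfrac14\sum_j(f_j+g_j)^{\otimes2},\qquad \ell=\tfrac14\sum_j(f_j-g_j)^{\otimes2}.$$

Both kernels are covariances of Gaussian series in $H^\beta$, so they lie in $\mathcal S_\beta$. Since $b-\bar b$ is symmetric, it equals $\bar\ell-\ell$. ∎

*Proof of Theorem 2.* (a) We have $\Gamma(s,t)=z(s)^\top Jz(t)$ with $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$, so $G_{kl}=z^{(k)\top}Jz^{(l)}$. The Wronskian condition makes the matrix $(G_{kl})_{0\le k,l<2p}$ invertible at every $t$. By Theorem 1, all jumps of order at most $4p-1$ agree. The corresponding matrix for $\bar b$ has rank at most $2\bar p$, so $\bar p=p$.

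The Wronskian condition also gives smooth functions $c_l$ with $z^{(2p)}=\sum_{l<2p}c_lz^{(l)}$. Consequently

$$G_{k,2p}=\sum_{l<2p}G_{kl}\,c_l,\qquad k=0,\dots,2p-1. \tag{7.3}$$

This system determines the $c_l$ from jumps of order at most $4p-1$. Hence $z$ and $\bar z$ are fundamental systems of the same equation. The functions $\Gamma(s,\cdot)$ and $\bar\Gamma(s,\cdot)$ solve it with the same initial data $(G_{0l}(s))_{l<2p}$, so $\Gamma=\bar\Gamma$.

It follows that $b_+-\bar b_+$ is symmetric. It therefore equals $b-\bar b$ on the whole square, and it has the form $z(s)^\top Sz(t)$. In the Markov case, $(b-\bar b)(s,\cdot)$ lies in $H^p_0$ and is annihilated by $Q$. It vanishes by coercivity.

(b) Take $\bar Q=Q+1$. Then $b-\bar b=\sum_m\{\mu_m(\mu_m+1)\}^{-1}\psi_m^{\otimes2}$. By (7.2) this belongs to $\mathcal S_\beta$, because $\sum_mm^{2\beta-4p}<\infty$. Put $\bar\ell=\ell+b-\bar b$. ∎

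*Proof of Proposition 1.* The covariance of $Y+W$ now also contains the cross-covariance and its transpose. By Lemma 1(ii), (iii) and Cauchy–Schwarz, their images under $T_{kl}$ have $L^1$ norm

$$\lesssim h^{1-k-l}h^{p-1/2}\sum_Im_I^{1/2}=o(h^{\beta+p-1/2-k-l}).$$

If $\beta\ge3p-1/2$, this tends to zero for $k+l\le4p-1$. These jumps are then identified, and they determine $b$ as in Theorem 2.

If $\beta<3p-1/2$, write $W=\sum_m\mu_m^{-1/2}\chi_m\psi_m$ with independent standard normal $\chi_m$. Set $\bar W=\sum_m(\mu_m+1)^{-1/2}\chi_m\psi_m$ and $Y=\bar W-W$. Then $\mathbb E\|Y\|^2_{H^\beta}\lesssim\sum_mm^{2\beta-6p}<\infty$, and $Y+W=0+\bar W$. ∎

*Proof of Proposition 2.* Let $\Lambda=(1-\Delta)^{1/2}$. A covariance belongs to $\mathcal S_\beta$ exactly when $\Lambda^\beta\mathscr L\Lambda^\beta$ is trace class. The operator $Q^{-1}-(Q+1)^{-1}$ is nonnegative and pseudodifferential of order $-4p$. It belongs to $\mathcal S_\beta$ when $2\beta-4p<-d$, which proves non-uniqueness.

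Now let $2\beta-4p\ge-d$, and suppose that two decompositions have $Q\ne\bar Q$. Then

$$A=\Lambda^\beta Q^{-1}(\bar Q-Q)\bar Q^{-1}\Lambda^\beta=\Lambda^\beta(\bar{\mathscr L}-\mathscr L)\Lambda^\beta$$

is trace class. As $\bar Q-Q$ is a nonzero differential operator, $A$ is a classical pseudodifferential operator of some order $a\ge-d$, whose principal symbol is not identically zero.

The operator $A^*\Lambda^{-2a-d}$ is bounded, so $AA^*\Lambda^{-2a-d}$ is trace class. It has order $-d$, and its principal symbol is nonnegative and not identically zero. By Connes' trace theorem [4], its Dixmier trace is a positive multiple of the integral of that symbol over the cosphere bundle, and so is positive. But Dixmier traces vanish on trace class operators, a contradiction. ∎

### Proofs of Results in Section 4

*Proof of Proposition 3.* Differentiation raises the weight of a polynomial in $q_p$ and the $G_{kl}$ by one. Indeed $G_{kl}'=G_{k+1,l}+G_{k,l+1}$ and $q_p'=(-1)^{p+1}q_p^2\,G_{0,2p-1}'$.

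By (2.3), the system (7.3) is triangular:

$$c_{2p-1-k}=(-1)^{p+k}q_p\Big(G_{k,2p}-\sum_{l=2p-k}^{2p-1}G_{kl}c_l\Big).$$

By induction, $c_l$ is a polynomial of weight $2p-l$. Since $Q=(-1)^pq_p(\partial^{2p}-\sum_lc_l\partial^l)$, comparison of the coefficients of $\partial^{2j}$ with (2.2) gives

$$(-1)^{p+1}q_pc_{2j}=(-1)^jq_j+\sum_{j<i\le\min(2j,p)}(-1)^i\binom{i}{2j-i}q_i^{(2i-2j)}.$$

Downward induction on $j$ shows that $q_j$ is a polynomial of weight $2(p-j)$. All weights are nonnegative, so no jump of order above $4p-1$ can occur. ∎

### Proofs of Results in Section 6

*Proof of Theorem 3(a).* Let $\nu=h^{2p-1}+\tau^2/(Kh)$. The choice of $h$ gives

$$h^\gamma\asymp\varepsilon,\qquad \nu/\sqrt n\lesssim h^{2\beta-1/2}. \tag{7.4}$$

Define $\|f\|_*=\|\int_0^{\,\cdot}f\|_{L^2}$, and note that $\|f\|_*\le\|f\|_{L^1}$.

*Step 1: the jumps.* Fix $k,l$ with $2p-1\le k+l\le4p-1$. Then $k+l<D$. We have $\mathbb E\hat G_{kl}=T_{kl}(\ell+b)$. By Lemma 1, the bias is $O(h^{2\beta-k-l})$ in $L^1$ and $O(h^{2\beta-1-k-l})$ in $L^\infty$.

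For one curve, let $\zeta$ list the rescaled coefficients of $U\mathbf X$ and $V\mathbf X$ over all cells. The covariance matrix of $\zeta$ is a sum of three terms.

- The term from $W$ has absolute row sums $O(h^{2p-1}+h^{D-1})$.
- The term from $Y$ has trace $O(h^{2\beta-1})$.
- The term from the errors is block diagonal, with entries $O(\tau^2/(Kh))$.

Its operator norm is therefore $O(\nu)$. Since $\zeta$ is Gaussian, $\operatorname{Var}(\zeta^\top A\zeta)\lesssim\nu^2\|A\|_F^2$ for every matrix $A$.

Let $g$ be bounded and deterministic. Then $\int_0^xg\hat G_{kl}$ is $h^{1-k-l}$ times an average of $n$ independent copies of $\zeta^\top A\zeta$, where $A$ is block diagonal with bounded blocks. Thus $\|A\|_F^2\lesssim1/h$. By (7.4), uniformly in $x$,

$$\operatorname{Var}\int_0^xg\hat G_{kl}\lesssim h^{1-2(k+l)}\nu^2/n\lesssim h^{2(2\beta-k-l)}.$$

Bounding a maximum over cells by a sum gives, in the same way,

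$$\mathbb E\|\hat G_{kl}-\mathbb E\hat G_{kl}\|_\infty^2\lesssim h^{-1-2(k+l)}\nu^2/n\lesssim h^{2(2\beta-1-k-l)}.$$

In terms of the weight $w=k+l-2p+1\in[0,2p]$, we have shown that

$$\|g(\hat G_{kl}-G_{kl})\|_*=O_{\mathbb P}(\varepsilon h^{2p-w}),\qquad \|\hat G_{kl}-G_{kl}\|_\infty=O_{\mathbb P}(\varepsilon h^{2p-1-w}). \tag{7.5}$$

*Step 2: the coefficients.* Since $|G_{0,2p-1}|\ge1/M$, we obtain $\|\hat q_p-q_p\|_\infty=O_{\mathbb P}(\varepsilon h^{2p-1})$. For $j<p$, expand $\Phi_j(\hat q_p,\hat G)-\Phi_j(q_p,G)$ as a polynomial in the errors. Its coefficients are bounded deterministic functions.

Each linear term is $O_{\mathbb P}(\varepsilon)$ in $\|\cdot\|_*$, by the first bound in (7.5) or the bound for $\hat q_p$. Consider a term with $a\ge2$ error factors. By Proposition 3 their weights sum to at most $2p$, so the second bound in (7.5) shows that the term is uniformly

$$O_{\mathbb P}\big(\varepsilon^ah^{a(2p-1)-2p}\big)=O_{\mathbb P}(\varepsilon^2).$$

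Hence $\|\hat q_j-q_j\|_*=O_{\mathbb P}(\varepsilon)$.

*Step 3: the covariance.* For $u\in H_0^p$ and $j<p$, integration by parts gives

$$\Big|\int(\hat q_j-q_j)(u^{(j)})^2\Big|\le2\|\hat q_j-q_j\|_*\|u^{(j)}\|_\infty\|u^{(j+1)}\|_{L^2}\lesssim\|\hat q_j-q_j\|_*\,Q(u,u).$$

For $j=p$ we use the uniform bound on $\hat q_p-q_p$. Thus $|\hat Q(u,u)-Q(u,u)|\le O_{\mathbb P}(\varepsilon)\,Q(u,u)$ simultaneously for all $u\in H_0^p$. In particular, $\hat Q$ is coercive with probability tending to one. For every finite signed measure $\lambda$,

$$\iint b\,d\lambda\,d\lambda=\sup_{u\in H_0^p}\Big\{2\int u\,d\lambda-Q(u,u)\Big\},$$

and the same formula holds for $\hat b$ and $\hat Q$. This proves the relative bound. It implies $|\hat b-b|(s,t)\le e\sqrt{b(s,s)b(t,t)}$. ∎

*Proof of Theorem 3(b).* Projection onto a closed convex set containing $\mathscr L$ cannot increase the error. Before projection, the error is

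$$\{(\pi_1\otimes\pi_3)\ell-\ell\}+(\pi_1\otimes\pi_3)(\rho_n-\rho)+(\pi_1\otimes\pi_3)(b-\hat b).$$

By (7.1) and Lemma 1(ii), $\mathbb E\|\pi_aY-Y\|_{L^2}^2\lesssim h_0^{2\beta}$. The first term equals $\mathbb E[\pi_1Y\otimes\pi_3Y-Y\otimes Y]$, so its norm is $O(K^{-\beta})$.

The second term involves no diagonal entry of $\rho_n$. It is therefore centred, with pointwise variance $O(1/n)$. The third term is $O_{\mathbb P}(\varepsilon)$ by part (a). Finally $n^{-1/2}\le\varepsilon$, because $2\gamma<4\beta-4p+1$. ∎

*Proof of Theorem 3(c).* By part (a), $(1-e)\hat\Omega\preceq\Omega\preceq(1+e)\hat\Omega$ with $e=O_{\mathbb P}(\varepsilon)$. Condition on the first half of the sample, and assume $e\le1/2$.

A function in $H^a$ can be approximated in $L^2$ by polynomials of degree $m$ with error $O(m^{-a})$ times its norm (Canuto and Quarteroni [3]). Apply this to $Y^{(p)}$, integrate $p$ times, and correct the endpoint values by a polynomial of degree less than $2p$. This gives a polynomial $g$ of degree less than $r$ such that

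$$u=Y-g\in H_0^p,\qquad Q(u,u)\lesssim r^{-2(\beta-p)}\|Y\|^2_{H^\beta}.$$

The reproducing property of $b$ gives $(u^K)^\top(B^K)^{-1}u^K\le Q(u,u)$. Also $\hat\Omega\succeq B^K/2$.

Change coordinates by $\hat\Omega^{-1/2}$. Then $\hat\Omega=I$ and $P$ is an orthogonal projection. The preceding bounds become

$$\eta^2:=\operatorname{tr}\{(I-P)L^K(I-P)\}\lesssim r^{-2(\beta-p)}.$$

Put $\Sigma_*=P\Sigma P+I-P$, and split $x=x_1+x_2$ with $x_1=Px$. By Cauchy–Schwarz,

$$|x^\top(\Sigma-\Sigma_*)x|\le2e|x_1||x_2|+2\eta(x_1^\top L^Kx_1)^{1/2}|x_2|+(e+\eta^2)|x_2|^2,$$

whereas $x^\top\Sigma_*x\ge x_1^\top L^Kx_1+|x|^2/2$. So $\Sigma$ and $\Sigma_*$ agree as quadratic forms up to relative error $O(e+\eta)$.

Next, $\hat\Sigma-\Sigma_*=P(\Sigma_n-\Sigma)P$. A Gaussian sample covariance in dimension at most $r\le n$ has relative operator norm error $O_{\mathbb P}(\sqrt{r/n})$ (Davidson and Szarek [5]). Moreover

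$$\eta+\sqrt{r/n}\lesssim n^{-\frac{\beta-p}{2\beta-2p+1}}\le n^{-\frac{\gamma}{4\beta-4p+1}}\le\varepsilon.$$

The middle inequality holds because, with $y=2\beta-2p$, we have $\gamma\le y-1$ and $(y-1)/(2y+1)\le y/(2y+2)$. Thus $\hat\Sigma$ and $\Sigma$ agree up to relative error $O_{\mathbb P}(\varepsilon)$. This statement does not depend on the coordinates.

In the original coordinates,

$$(\hat\Pi-\Pi)\Sigma^{1/2}=(\Omega-\hat\Omega)\hat\Sigma^{-1}\Sigma^{1/2}+\Omega(\Sigma^{-1}-\hat\Sigma^{-1})\Sigma^{1/2}.$$

Since $\Omega\preceq\Sigma$, each term is $\Omega^{1/2}$ times a matrix of operator norm $O_{\mathbb P}(\varepsilon)$. The result follows from $\|\Omega^{1/2}\|_F^2=\operatorname{tr}\Omega\lesssim K$. ∎

*Proof of Theorem 4.* We construct pairs of models whose data distributions are within total variation $1/2$ and whose targets are separated. Any test between such models errs with probability at least $1/4$ under one of them, which gives the result.

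Let $Q_0=(-\partial^2)^p$, with eigenpairs $(\mu_m,\psi_m)$. Put $N=\lceil1/h_*\rceil\le K$ and $\theta=c_0N^{-\gamma}\asymp\varepsilon$, where $c_0$ is a small constant. Model 0 has $Q=Q_0$ and $Y=0$. Model 1 has $Q=Q_0+\theta$, so that

$$b_0-b_1=\sum_m\delta_m\psi_m^{\otimes2},\qquad \delta_m=\frac{\theta}{\mu_m(\mu_m+\theta)}\asymp\theta m^{-4p}.$$

Let $Z_\le$ and $Z_>$ be independent Gaussian processes whose covariances are the parts of this sum with $m\le N$ and $m>N$. By (7.2), $\mathbb E\|Z_\le\|^2_{H^\beta}\lesssim\theta N^\gamma=c_0$. Sobolev embedding on each grid interval gives the sampling inequality

$$|u^K|^2\lesssim K\big(\|u\|_{L^2}^2+K^{-2p}Q_0(u,u)\big),\qquad u\in H_0^p. \tag{7.6}$$

The smooth component of Model 1 depends on which term attains the maximum in $h_*$.

*The first term.* Take $Y=Z_\le$. Under both models $X$ has independent coordinates in the basis $(\psi_m)$, and their variances agree for $m\le N$. The Kullback–Leibler divergence for $n$ complete curves is

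$$\lesssim n\sum_{m>N}(\theta/\mu_m)^2\lesssim c_0^2\,nN^{-(4\beta-4p+1)}\le c_0^2.$$

Sampling and adding errors cannot increase it.

*The second term.* Again take $Y=Z_\le$. The data covariances satisfy $\Sigma_0-\Sigma_1=\sum_{m>N}\delta_m\psi_m^K(\psi_m^K)^\top$, together with $\Sigma_0/2\preceq\Sigma_1\preceq\Sigma_0$ and $\Sigma_0\succeq\tau^2I$. The divergence is therefore $\lesssim n\tau^{-4}\|\Sigma_0-\Sigma_1\|_F^2$.

By (7.6), the map $x\mapsto\sum_mx_m(1+K^{-2p}\mu_m)^{-1/2}\psi_m^K$, from square-summable sequences to $\mathbb R^K$, has squared norm $O(K)$. Since $N\le K$,

$$\|\Sigma_0-\Sigma_1\|_F^2\lesssim K^2\sum_{m>N}\delta_m^2(1+K^{-2p}\mu_m)^2\lesssim K^2\theta^2N^{1-8p}.$$

So the divergence is $\lesssim c_0^2\,nK^2\tau^{-4}N^{-(4\beta+1)}\le c_0^2$.

*The third term.* Here $N=K$. Choose $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\varphi(0)=1$, and take

$$Y=Z_\le+\sum_jZ_>(t_j)\,\varphi(K(\cdot-t_j)).$$

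Then $Y=Z_\le+Z_>$ on the grid, so the two data distributions coincide. We have $\|\sum_jx_j\varphi(K(\cdot-t_j))\|^2_{H^\beta}\lesssim K^{2\beta-1}|x|^2$, by disjointness of supports for integer orders and by interpolation otherwise. Using (7.6),

$$\mathbb E\|Y\|_{H^\beta}^2\lesssim c_0+K^{2\beta}\sum_{m>K}\delta_m(1+K^{-2p}\mu_m)\lesssim c_0+\theta K^\gamma\lesssim c_0.$$

*Separation.* In all three cases, for small $c_0$, both models lie in $\mathcal P$ and Pinsker's inequality bounds the total variation by $1/2$. Both $\mathscr B_0-\mathscr B_1$ and $\mathscr L_1-\mathscr L_0$ dominate $\delta_1\psi_1^{\otimes2}$, so their norms are $\gtrsim\theta$.

For prediction, $\Pi_0=0$, $\Pi_1=L_1^K\Sigma_1^{-1}$ and $\Sigma_1\preceq\Sigma_0\preceq CK\cdot I$. For every matrix $\tilde\Pi$ and large $K$, the losses under the two models satisfy

$$\mathcal E_0(\tilde\Pi)+\mathcal E_1(\tilde\Pi)\ge K^{-1/2}\|L_1^K\Sigma_1^{-1/2}\|_F\gtrsim K^{-1}\delta_1|\psi_1^K|^2\gtrsim\theta.$$

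*The interpolation term.* Take a nonzero $\varphi_0\in C_c^\infty(-\frac12,\frac12)$ with $\varphi_0(0)=0$, and put $g=K^{-\beta}\sum_j\varphi_0(K(\cdot-t_j))$. Then $\|g\|_{H^\beta}\lesssim1$, $\|g\|_{L^2}\asymp K^{-\beta}$, and $g$ vanishes on the grid. Let $\chi$ be standard normal. With $Q=Q_0$, the models $Y=c_0\chi$ and $Y=c_0\chi(1+g)$ produce the same data. Their covariances differ by $\gtrsim K^{-\beta}$ in Hilbert–Schmidt norm. ∎

## 8. Concluding Remarks

**Banded or Markov.** The model of [6] and ours are not nested. Theirs makes the rough covariance local and leaves it free within the band, which forces rigidity on $Y$. Ours makes the inverse of the rough covariance local. The singularity on the diagonal then determines the rest of the kernel, and a few derivatives of $Y$ suffice. Theorem 1 gives a test for any other piecewise smooth noise model.

**The Source of the Difficulty.** The two noise models in the lower bound differ by a single constant. The rate (1.2) is thus the price of the unknown smooth component. Allowing all $p+1$ coefficients of $Q$ to vary smoothly in time does not change it.

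**What Is Not Covered.** The rates are proved for Gaussian data and for coefficients with $D$ bounded derivatives. The tuning uses $p$, $\beta$ and $\tau$, and we have not treated adaptation or optimised constants. For general state dimension, dependent components and random fields, we have established identifiability only.
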